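# A Schur-test proof of the Chang–Qing–Yang finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Qing and Yang proved that a nonelementary conformally finite Kleinian group on $S^n$ is geometrically finite if and only if its limit set has Hausdorff dimension less than $n$. We give a short elementary proof. The main step bounds the volume of the convex core by the volume of the conformal boundary, using two integrals of powers of the Euclidean distance and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $\Gamma$ be a nonelementary discrete group of Möbius transformations of the unit ball $B^{n+1}$, with limit set $\Lambda$. We assume that $\Gamma$ is Kleinian, that is, $\Omega=S^n\setminus\Lambda\neq\emptyset$. The group is *geometrically finite* if every limit point is conical or cusped (bounded parabolic).

It is *conformally finite* if $\Omega/\Gamma$ is the union of a compact set and finitely many standard conformal cusp ends [CQY, Definition 3.2]. We use this in the following form. The set $\Omega$ is covered by the $\Gamma$-translates of a compact set $K\subset\Omega$ and of finitely many *cusp regions* $U\subset\Omega$. In suitable Möbius coordinates $S^n=\mathbb R^n\cup\{\infty\}$, a cusp region is a component of
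$$\{x\in\mathbb R^n:\operatorname{dist}(x,V)\ge1\},$$
where $V$ is an affine subspace of dimension $k$, $1\le k\le n-1$. Moreover, some group $\Pi\le\Gamma$ of Euclidean isometries preserves $U$ and $V$ and acts cocompactly on $V$. One-sided cusps are allowed when $k=n-1$.

If the ends are only assumed to be conformally equivalent to such quotients $U/\Pi$, the same description follows. For $n\ge3$ the equivalence lifts to a Möbius map, by Liouville's theorem. For $n=2$, Ahlfors' lemma [A] says that each puncture has a neighbourhood of the form $U/\Pi$ above.

**Theorem 1** ([CQY, Theorem 0.1]). *A nonelementary conformally finite Kleinian group on $S^n$ is geometrically finite if and only if $\dim_H\Lambda<n$.*

### Previous proofs

The implication "only if" is due to Sullivan [S] and Tukia [T]. The implication "if" was proved for $n=2$ by Bishop and Jones [BJ]. Chang, Qing and Yang extended their argument to all $n$. That proof uses:

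- an invariant Lipschitz graph over $\Omega$;
- a Green's formula for harmonic measure on that graph;
- Davies' Gaussian bounds for the heat kernel;
- the gradient estimate for harmonic functions;
- the Elstrodt–Patterson–Sullivan formula for the bottom of the spectrum;
- an injectivity-radius integral over the Margulis cusps;
- the Bishop–Jones theorem that the critical exponent is the dimension of the conical limit set.

I know of no other proof in general dimension. The survey [K] and the recent paper [LW] refer to the original.

### What is new

We replace the first six ingredients by one elementary inequality, Theorem 3, which needs no finiteness hypothesis. Its proof is the classical Schur test, with Poincaré series as weights. It is a quantitative form of the Bishop–Jones principle that a null limit set and a critical exponent below $n$ force geometric finiteness. Related volume bounds, for groups already known to be geometrically finite, come from spectral theory [BC].

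Of the seventh ingredient we need only one inequality, and we prove it in Lemma 4.

Sections 2–4 replace the proof in [CQY], which is written for torsion-free groups and treats the implication "if". Two independent supplements make the statement complete. Section 5 gives a short proof of the Sullivan–Tukia implication. Section 6 treats groups with finite subgroups of unbounded order.

### What is quoted

Let $H$ be the hyperbolic convex hull of $\Lambda$, and let $d$ be hyperbolic distance. We use Bowditch's standard reformulations of the definition [B]; see also [K, §2]. Each of the following is equivalent to geometric finiteness.

- **(B1)** Some uniform neighbourhood of $H$ has finite volume modulo $\Gamma$, and the finite subgroups of $\Gamma$ have bounded order.
- **(B2)** There is an invariant family of disjoint open horoballs, based at parabolic fixed points, whose complement in $H$ is compact modulo $\Gamma$.
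- **(B3)** For some $\varepsilon$ below the Margulis constant, the set of $z\in H$ for which $\{\gamma:d(z,\gamma z)<\varepsilon\}$ generates a finite group is relatively compact modulo $\Gamma$.

Section 6 also uses the Margulis lemma and Bieberbach's theorem.

## 2. An invariant measure on $\Omega$

Conjugate so that $0\in H$. Let $C$ be the closed hyperbolic $1$-neighbourhood of $H$, and let $\sigma$ be normalized Lebesgue measure on $S^n$. The symbol $\operatorname{dist}$ denotes Euclidean distance. Put
$$|\gamma|=d(0,\gamma0),\qquad h(z)=1-|z|^2,\qquad P(z,\xi)=\frac{h(z)}{|z-\xi|^2}.$$
Hyperbolic volume is $dv=2^{n+1}h^{-n-1}dz$. We write $\lesssim$ and $\asymp$ for inequalities up to constant factors.

Every Möbius map $g$ satisfies
$$|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2. \tag{1}$$
For $\gamma\in\Gamma$ and $\xi\in S^n$ we have the standard formulas
$$h(\gamma z)=|\gamma'(z)|h(z),\qquad P(\gamma z,\gamma\xi)|\gamma'(\xi)|=P(z,\xi),\qquad \int_{S^n}P(z,\xi)^n\,d\sigma(\xi)=1,$$
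and
$$|\gamma'(\xi)|=P(\gamma^{-1}0,\xi)\asymp\frac{e^{-|\gamma|}}{|\xi-\gamma^{-1}0|^2},\qquad |\gamma'(\xi)|\ge e^{-|\gamma|}. \tag{2}$$

For $\xi\in\Omega$ define
$$r(\xi)=\inf_{a\ne b\in\Lambda}\frac{|\xi-a|\,|\xi-b|}{|a-b|},\qquad d\mu=r^{-n}\,d\sigma .$$
The density $1/r$ is Ferrand's metric [F]. By (1), $r(\gamma\xi)=|\gamma'(\xi)|r(\xi)$, so $\mu$ is $\Gamma$-invariant.

**Lemma 2.**

(a) $\frac12\operatorname{dist}(\xi,\Lambda)\le r(\xi)\le2\operatorname{dist}(\xi,\Lambda)$.

(b) $r(\xi)\le4e\,|z-\xi|$ *for all $z\in C$ and $\xi\in\Omega$.*

(c) *If $\Gamma$ is conformally finite, then $\mu(\Omega/\Gamma)<\infty$.*

*Proof.* (a) The lower bound follows from $|a-b|\le|\xi-a|+|\xi-b|$. For the upper bound, take $a\in\Lambda$ nearest to $\xi$. Since $0\in H$, the set $\Lambda$ lies in no open hemisphere, so some $b\in\Lambda$ has $|a-b|\ge1$. Also $|\xi-b|\le2$.

(b) The open cap about $\xi$ of radius $\operatorname{dist}(\xi,\Lambda)$ spans a hyperbolic half-space disjoint from $H$. This half-space contains every $z$ with $|z-\xi|<\frac12\operatorname{dist}(\xi,\Lambda)$. Hence $r(\xi)\le4|z-\xi|$ for $z\in H$. Since $h(z)\le2|z-\xi|$, the function $z\mapsto\log|z-\xi|$ is $1$-Lipschitz for $d$. This gives the bound on $C$.

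(c) Compact subsets of $\Omega$ have finite measure, so it suffices to consider the part of $U/\Pi$ where $\operatorname{dist}(x,V)\ge2$. By (1), in the cusp coordinates $\mu$ is a constant multiple of $\tilde r^{-n}dx$, where $\tilde r$ is given by the same formula as $r$. As in (a),
$$2\tilde r(x)\ge\operatorname{dist}(x,\Lambda)\ge\operatorname{dist}(x,V)-1 .$$
Since $V/\Pi$ is compact and $k\ge1$, the measure in question is at most a constant times
$$\int_{y\in\mathbb R^{n-k},\ |y|\ge2}(|y|-1)^{-n}\,dy<\infty.\qquad\square$$

## 3. The volume inequality

**Theorem 3.** *Let $\Gamma$ be any nonelementary Kleinian group. Suppose that $\sigma(\Lambda)=0$ and that $\sum_\gamma e^{-s|\gamma|}<\infty$ for some $s\in(0,n)$. Then*
$$v(C/\Gamma)\le A^2\,\mu(\Omega/\Gamma),$$
*where $A$ depends only on $n$ and $s$.*

*Proof.* The kernel $\kappa(z,\xi)=\big(P(z,\xi)\,r(\xi)\big)^n$ on $C\times\Omega$ satisfies $\kappa(\gamma z,\gamma\xi)=\kappa(z,\xi)$. Since $\sigma(\Lambda)=0$,
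$$\int_\Omega\kappa(z,\xi)\,d\mu(\xi)=1. \tag{3}$$

*Two integrals.* Suppose that a measure $\nu$ gives mass $\lesssim t^a$ to the Euclidean ball of radius $t$ about $x$, for every $t>0$. Summing over dyadic shells gives
$$\int_{|y-x|\ge t}|y-x|^{-b}\,d\nu(y)\lesssim t^{a-b}\qquad(b>a).$$
We apply this to $\sigma$, with $x=z$ and $a=n$. We also apply it to $h^{s-1}dz$ on $B^{n+1}$, with $x=\xi$ and $a=n+s$. On $C\times\Omega$ both $h(z)$ and $r(\xi)$ are $\lesssim|z-\xi|$, by Lemma 2(b). Therefore
$$\int_\Omega\kappa(z,\xi)\,r(\xi)^s\,d\mu(\xi)\lesssim h(z)^n\int_{S^n}|z-\xi|^{s-2n}\,d\sigma(\xi)\lesssim h(z)^s,$$
$$\int_C\kappa(z,\xi)\,h(z)^s\,dv(z)=2^{n+1}r(\xi)^n\int_C\frac{h(z)^{s-1}}{|z-\xi|^{2n}}\,dz\lesssim r(\xi)^s.$$
Let $A=A(n,s)$ be a constant valid in both estimates.

*Summing over the group.* Define positive invariant functions
$$\varphi(z)=\sum_\gamma h(\gamma z)^s,\qquad\psi(\xi)=\sum_\gamma r(\gamma\xi)^s .$$
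Apply the two estimates at $\gamma z$ and at $\gamma\xi$ respectively, use the invariance of $\kappa$, $\mu$ and $v$, and sum over $\gamma$. This gives
$$\int_\Omega\kappa\,\psi\,d\mu\le A\varphi(z),\qquad\int_C\kappa\,\varphi\,dv\le A\psi(\xi). \tag{4}$$
By hypothesis $\varphi$ is finite. By the first inequality, $\psi$ is finite almost everywhere.

*Cauchy–Schwarz.* By (3) and (4), for every $z\in C$,
$$1\le\int_\Omega\kappa\,\psi\,d\mu\cdot\int_\Omega\frac{\kappa}{\psi}\,d\mu\le A\int_\Omega\kappa(z,\xi)\frac{\varphi(z)}{\psi(\xi)}\,d\mu(\xi).$$
The group acts freely off null sets of $C$ and $\Omega$. Let $E\subset C$ and $F\subset\Omega$ be Borel fundamental sets. Then $E\times\Omega$ and $C\times F$ are both fundamental sets for the diagonal action, and the last integrand is invariant under that action. Hence
$$v(E)\le A\iint_{E\times\Omega}\kappa\,\frac\varphi\psi\,dv\,d\mu=A\int_F\frac1\psi\left(\int_C\kappa\,\varphi\,dv\right)d\mu\le A^2\mu(F).\qquad\square$$

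## 4. Small dimension implies geometric finiteness

The next lemma is due to Bishop and Jones [BJ]. We shorten their argument by localizing $\gamma0$ and $\gamma^{-1}0$ at the same time, so that one iterated function system suffices. Free subsemigroups are used in a similar way in [Y].

**Lemma 4.** *If $s>\dim_H\Lambda$, then $\sum_\gamma e^{-s|\gamma|}<\infty$.*

*Proof.* Suppose the series diverges. By compactness of the closed ball, there is a pair $(a,b)$ such that, for every $\eta>0$, the series still diverges over
$$G=\{\gamma:\ |\gamma0-a|<\eta,\ |\gamma^{-1}0-b|<\eta\}.$$
By discreteness, $a,b\in\Lambda$. For $g\in\Gamma$, replacing $\gamma$ by $g\gamma$ shows that $(ga,b)$ has the same property, because $|\gamma^{-1}g^{-1}0-\gamma^{-1}0|\to0$ as $|\gamma|\to\infty$. Since $\Gamma$ does not fix $a$, we may assume $a\ne b$. Put
$$\eta=\tfrac14|a-b|,\qquad X=\{\xi\in\Lambda:|\xi-a|\le2\eta\},\qquad G_j=\{\gamma\in G:j\le|\gamma|<j+1\}.$$

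Let $\gamma\in G_j$ and $\xi\in X$. Then $|\xi-\gamma^{-1}0|\ge\eta$, so (2) and (1) give
$$e^{-j-1}\le|\gamma'(\xi)|\lesssim e^{-j},\qquad|\gamma\xi-\gamma0|\lesssim e^{-j}.$$
In particular $\gamma X\subset X$ when $j$ is large.

If $\beta,\gamma\in G_j$ and $\beta X$ meets $\gamma X$, then $|\beta0-\gamma0|\lesssim e^{-j}\asymp h(\beta0)\asymp h(\gamma0)$. Thus $d(\beta0,\gamma0)\lesssim1$, which leaves boundedly many $\beta$ for each $\gamma$. We can therefore choose $N\gtrsim\#G_j$ elements of $G_j$ that map $X$ to pairwise disjoint subsets of $X$.

The words of length $\ell$ in these elements give $N^\ell$ images of $X$. By (1), their mutual distances are at least $c_je^{-(j+1)\ell}$, for some $c_j>0$. Give each image mass $N^{-\ell}$. In the limit we obtain a probability measure on $\Lambda$ for which balls of radius $t$ have mass $O_j(t^{\log N/(j+1)})$. Hence $\dim_H\Lambda\ge\log N/(j+1)$.

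It follows that $\#G_j\lesssim e^{j\dim_H\Lambda}$. So the series over $G$ converges, a contradiction. $\square$

**Proof of "if" in Theorem 1.** Suppose $\dim_H\Lambda<n$. Then $\sigma(\Lambda)=0$, and by Lemma 4 the Poincaré series converges at some $s<n$. Theorem 3 and Lemma 2(c) give
$$v(C/\Gamma)<\infty. \tag{5}$$
If $\Gamma$ is torsion-free, or more generally has finite subgroups of bounded order, this is (B1). The remaining case is treated in Section 6. $\square$

## 5. Geometric finiteness implies small dimension

We show that the Poincaré series converges at $n$, and then lower the exponent by a hole-filling argument.

Take horoballs as in (B2). They do not cover the connected set $H$, so we may assume that $0$ lies in none of them. Choose $D$ such that every point of $H$ outside the horoballs is within hyperbolic distance $D$ of $\Gamma0$.

*Packing.* Fix a closed cap $Q\subset\Omega$ whose translates are pairwise disjoint. Since $\gamma^{-1}0\in H$, Lemma 2(b) and (2) give $|\gamma'|\asymp e^{-|\gamma|}$ on $Q$. So $\sigma(\gamma Q)\asymp e^{-n|\gamma|}$, and $r\lesssim e^{-|\gamma|}$ on $\gamma Q$. Hence $\sum e^{-n|\gamma|}<\infty$ and, for a constant $c$ and all $R\ge0$,
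$$\sum_{|\gamma|>R}e^{-n|\gamma|}\lesssim\sigma\{\xi:\operatorname{dist}(\xi,\Lambda)\le ce^{-R}\}. \tag{6}$$

*Covering.* Let $a\in\Lambda$, and let $a_t$ be the unit-speed ray from $0$ to $a$. Let $u$ be the last time in $[0,R]$ at which the ray is outside all the horoballs. Choose $\beta\in\Gamma$ with $d(a_u,\beta0)\le D$, so that $\big||\beta|-u\big|\le D$.

If $u=R$, then $|a-\beta0|\lesssim e^{-R}\asymp e^{-(R+|\beta|)/2}$.

If $u<R$, then $a_R$ lies in a horoball that has $a_u$ on its boundary. Let $p$ be its base point, and let $\theta$ be the angle between $a$ and $p$. We have $P(a_R,p)>P(a_u,p)$ and
$$1/P(a_t,p)=e^t\sin^2(\theta/2)+e^{-t}\cos^2(\theta/2).$$
Therefore $\tan^2(\theta/2)<e^{-R-u}$, and so $|a-p|\lesssim e^{-(R+|\beta|)/2}$. By volume, only boundedly many disjoint horoballs come within distance $D$ of $\beta0$.

Thus $\Lambda$ is covered by boundedly many balls of radius $\asymp e^{-(R+|\beta|)/2}$ for each $\beta$ with $|\beta|\le R+D$. These radii are $\gtrsim e^{-R}$, so fixed dilates of the balls cover the set in (6). Using this with $R-D$ in place of $R$, we find a constant $M$ such that
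$$\sum_{|\gamma|>R}e^{-n|\gamma|}\le M\sum_{|\gamma|\le R}e^{-n(R+|\gamma|)/2}\qquad(R\ge0). \tag{7}$$
For $R<D$ the term $\gamma=1$ on the right already suffices.

*Lowering the exponent.* Let $0<\tau\le n/4$. Multiply (7) by $\tau e^{\tau R}$ and integrate over $0\le R\le T$:
$$\sum_{|\gamma|\le T}e^{-n|\gamma|}\big(e^{\tau|\gamma|}-1\big)\le\frac{4M\tau}{n}\sum_{|\gamma|\le T}e^{-(n-\tau)|\gamma|}.$$
Choose $\tau$ with $4M\tau/n\le\frac12$, absorb the right side, and let $T\to\infty$. We obtain
$$\sum_\gamma e^{-(n-\tau)|\gamma|}\le2\sum_\gamma e^{-n|\gamma|}<\infty.$$

For each conical point $a$ there is an integer $L$ such that $|a-\gamma0|\le Le^{-|\gamma|}$ for infinitely many $\gamma$. For each $L$, the set of such points has zero $(n-\tau)$-dimensional Hausdorff measure, since the last series converges. The other limit points are parabolic, hence countable. So $\dim_H\Lambda\le n-\tau$. $\square$

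## 6. Unbounded torsion

For general groups with unbounded torsion, (5) does not imply geometric finiteness [H]. We show that it does when $\Gamma$ is conformally finite. The idea of moving in a direction that expands all short elements goes back to Kazhdan and Margulis [KM].

Fix $\varepsilon<1$ with $2\varepsilon$ below the Margulis constant. Put
$$S(z)=\{\gamma:d(z,\gamma z)<\varepsilon\},\qquad\Delta(z)=\langle\gamma:d(z,\gamma z)<2\varepsilon\rangle .$$
By the Margulis lemma, $\Delta(z)$ preserves a point, a geodesic, or every horosphere about some ideal point.

Call a subset of $B^{n+1}$ *$\Gamma$-bounded* if it lies within bounded hyperbolic distance of $\Gamma0$. By discreteness, on such a set the finite sets $S(z)$ fall into finitely many conjugacy classes.

**Step 1. For each $N$, the set $H_N=\{z\in H:\#S(z)\le N\}$ is $\Gamma$-bounded.**

The ball of radius $\varepsilon/2$ about $z\in H_N$ lies in $C$ and projects at most $N$-to-one to $C/\Gamma$. So the volume of its image is bounded below. By (5), there cannot be infinitely many disjoint such images.

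**Step 2. The set $Z=\{z\in\partial H:\langle S(z)\rangle\text{ is finite}\}$ is $\Gamma$-bounded.**

Here $\partial H$ is the topological boundary of $H$ in $B^{n+1}$. Given $z\in Z$, take a supporting hyperplane of $H$ at $z$. Its outward normal ray ends at some $\xi\in\Omega$, and $z$ maximizes $P(\cdot,\xi)$ on $H$.

In particular $P(z,\xi)\ge P(0,\xi)=1$, so $h(z)\gtrsim r(\xi)^2$ by Lemma 2(b). Thus $z$ stays in a compact set when $\xi$ stays in a compact subset of $\Omega$. After translating by $\Gamma$, it remains to exclude the case where $\xi$ lies in a cusp region $U$ and $L=\operatorname{dist}(\xi,V)$ is large.

Use the upper half-space coordinates of the cusp. Then $z=(x,t)$ maximizes $t/|z-\xi|^2$ on $H$. Since $V/\Pi$ is compact, some $a\in\Lambda$ has $|a-\xi|\le L+O(1)$. Since $\infty\in\Lambda$, the point $(a,L)$ lies in $H$. Comparing $z$ with it gives $t/|z-\xi|^2\gtrsim1/L$. The open half-ball of radius $L-1$ about $\xi$ misses $H$, so $t\gtrsim L$.

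By Bieberbach's theorem, some $\gamma\in\Pi$ acts on $V$ as a nontrivial translation. We claim that $|\gamma x-x|$ is bounded for $(x,t)\in H$. If $k=n-1$, then $\gamma$ preserves the half-space $U$, so it is a translation of $\mathbb R^n$. If $k<n-1$, then $\Lambda\setminus\{\infty\}$ lies within distance $1$ of $V$, and by convexity so does $x$. The claim follows in both cases.

Hence $d(z,\gamma z)\le|\gamma x-x|/t<\varepsilon$ for large $L$. Since $\gamma$ has infinite order, this contradicts $z\in Z$.

**Step 3. From any point $z$ with trivial stabilizer there is a path along which $S$ decreases, under inclusion, to $\{1\}$.**

Move a distance $\varepsilon/2$ directly away from the point, geodesic or ideal point preserved by $\Delta(z)$. No element outside $\Delta(z)$ belongs to $S$ anywhere on this segment.

For $\gamma\in\Delta(z)$, the quantity $\cosh d(w,\gamma w)-1$ along the segment has the form
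$$\alpha\cosh^2\rho+\beta\sinh^2\rho\qquad\text{or}\qquad\alpha e^{2\rho},\qquad\alpha,\beta\ge0.$$
Here $\rho$ is the distance from $w$ to the invariant point or geodesic in the first case, and the Busemann function in the second. So this quantity is nondecreasing, and over the segment it is multiplied by at least $\cosh^2(\varepsilon/2)$.

Repeat from the endpoint. After finitely many segments, every nontrivial element of $S(z)$ has left $S$.

**Step 4. Conclusion.**

Suppose (B3) fails. Then there are $z_j\in H$ with $\Delta(z_j)$ finite and $d(z_j,\Gamma0)\to\infty$. On the open ball of radius $\varepsilon/2$ about $z_j$ we have $S\subset\Delta(z_j)$. By Step 2, for large $j$ this ball misses $\partial H$, so it lies in $H$. Choose in it a point $w_j$ with trivial stabilizer. Then $\langle S(w_j)\rangle$ is finite, and $\#S(w_j)\to\infty$ by Step 1.

Fix a path from each $w_j$ as in Step 3. Let $N\ge1$ be any upper bound for $\#S$ on $Z$, and take $j$ so large that $\#S(w_j)>N$. While $\#S>N$, the path cannot meet $\partial H$, since the meeting point would lie in $Z$. The condition $\#S\le N$ is closed, so the path reaches $H_N$.

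Take a point $w$ on the path just before it first does so, within distance $1$ of $H_N$, and put $F_{j,N}=\langle S(w)\rangle$. This group is finite, of order greater than $N$.

For fixed $N$, the groups $F_{j,N}$ fall into finitely many conjugacy classes, by Step 1. Pass to a diagonal subsequence so that, for each $N$, they are eventually conjugate to one group $F_N$. For fixed $j$, the groups $F_{j,N}$ are totally ordered by inclusion. Hence $F_N$ is conjugate to a proper subgroup of $F_{N'}$ whenever $N'\ge\#F_N$.

Conjugating successively, we obtain an infinite strictly increasing chain of finite subgroups of $\Gamma$. Their fixed sets in $B^{n+1}$ are nested nonempty totally geodesic subspaces, so they stabilize. Some point then has an infinite stabilizer, contradicting discreteness.

Thus (B3) holds, and Theorem 1 is proved in all cases. $\square$
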